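\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{exam}[thm]{Example}
\numberwithin{equation}{section}

\def\RR{{\mathbb R}}
\def\NN{{\mathbb N}}
\def\tr{\mathsf{t}}
\def\ii{\mathrm{i}}

\begin{document}

\title[Lower bounds for cubature rules on the square]
{Perturbed Toeplitz matrices and lower bounds for cubature rules on the square}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A positive cubature rule of degree $m$ for the area measure on the square is shown to have at least
$(m^2-3)/6$ nodes. The classical lower bounds are of size $m^2/8$, and the constant $1/6$ is the one
predicted by counting parameters. It is also shown that M\"oller's bound is attained on the square
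exactly in the odd degrees up to $11$. Both results come from the definiteness of a Hankel perturbation
of a Toeplitz matrix.
\end{abstract}

\maketitle

\section{Introduction}

For the Chebyshev weights on the square there are cubature rules of every degree whose size is
essentially that of the classical lower bounds. Whether the same is true for the constant weight is an
old question. We answer it in the negative, by a lower bound that is larger than the classical ones
already in its leading term.

We first fix the terminology. Let $\Pi_m^d$ be the space of real polynomials in $d$ variables of total
degree at most $m$. A cubature rule of degree $m$ for a measure $\mu$ on $\RR^d$ is an identity
\begin{equation}\label{eq:rule}
  \int f\,d\mu=\sum_{\nu=1}^N \lambda_\nu f(\xi_\nu), \qquad f\in\Pi_m^d,
\end{equation}
with distinct nodes $\xi_\nu\in\RR^d$ and nonzero real weights $\lambda_\nu$. The rule is positive if
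all $\lambda_\nu>0$. For a centrally symmetric weight function in two variables,
\begin{align}
  N&\ge \tfrac12 n(n+1) && \text{if } m=2n-2, \label{eq:stroud}\\
  N&\ge \tfrac12 n(n+1)+\lfloor n/2\rfloor && \text{if } m=2n-1. \label{eq:moller}
\end{align}
The first inequality is classical (\cite{St}) and the second is due to M\"oller (\cite{M76,M79}). Both
right hand sides equal $m^2/8+O(m)$. On $[-1,1]^2$, Morrow and Patterson \cite{MP} constructed
rules for Chebyshev weights that attain them in arbitrarily high degree.

Much less is known for the area measure on the square. The bound \eqref{eq:moller} is attained for
$m=1,3,\ldots,11$, the last of these by the rule with $24$ nodes in \cite{CH}, and \eqref{eq:stroud} is
attained for $m=2,4,6,8$; see \cite{C03}. In any given degree, equality amounts to the solvability of an
overdetermined system of nonlinear equations (\cite{MP,Sc}), and it has remained open whether these
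systems have solutions in large degrees; see the surveys \cite{CMS,X18}. Numerical searches
(\cite{FS,XG}) produce rules with about $\frac13\dim\Pi_m^2\approx m^2/6$ nodes, which is the size at
which the $3N$ unknowns in \eqref{eq:rule} match the number of equations. This count is only a
heuristic, and the Chebyshev weights violate it. As far as we know, the constant $1/8$ has not been
improved for the square. In three variables, Huang \cite{Hu} recently proved that positive rules with
nodes in the cube must exceed the classical dimension bound by a fixed factor, even for the Chebyshev
weight. By \cite{MP}, that phenomenon does not occur in two variables.

Our main result is that, for the area measure on the square, the parameter count is a true lower bound
to leading order:
\begin{equation}\label{eq:main}
   N\ge \frac{m^2-3}{6}
\end{equation}
for every rule that is positive or has its nodes in the square. We also show that, with no
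restriction on nodes or weights, \eqref{eq:moller} is attained if and only if $m\le 11$, and
\eqref{eq:stroud} is not attained for $m\ge14$. The method applies to the Gegenbauer weights and to
cubes of every dimension. We do not prove an upper bound that matches \eqref{eq:main}.

Perturbed Toeplitz matrices also appear in work of Xu \cite{X15}. He regards Chebyshev polynomials of two variables as
minors of a banded Toeplitz matrix, perturbs the matrix in its two corners while keeping it
centrohermitian, and studies the real common zeros of the perturbed polynomials through the
definiteness of structured Gram matrices. We treat a weight on the square as a
perturbation of the Toeplitz case. A perturbation confined to the corners leaves room for rules with
$m^2/8+O(m)$ nodes. For the constant weight, the perturbation appears in the Gram matrix as a Hankel
matrix that is definite. Definiteness now has the opposite effect to the one it has in \cite{X15}: it prevents
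the nodes from being zeros of any nonzero polynomial in a large explicit space. The proofs do not depend on the
results of \cite{X15}.

Section 2 recalls what is needed on cubature rules and describes the corner perturbations. In Section 3
we introduce a quadratic form built from a Toeplitz and a Hankel matrix and determine its sign. The lower
bounds are proved in Section 4.

\section{Cubature rules and corner perturbations}

We work with the product Gegenbauer weights
$$
   W_a(x,y):=(1-x^2)^a(1-y^2)^a, \qquad (x,y)\in[-1,1]^2, \quad a>-1,
$$
so that $W_0$ gives the area measure and $W_{\pm1/2}$ are the Chebyshev weights. We shall use the
following known description of the cases of equality in the classical bounds.

\begin{thm}\label{thm:classical}
A cubature rule for $W_a$ that attains equality in \eqref{eq:stroud} or in \eqref{eq:moller} is positive.
\end{thm}

For \eqref{eq:stroud}, equality means that the nodes are unisolvent for $\Pi_{n-1}^2$, and then each
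weight is the integral of the square of a Lagrange polynomial. For \eqref{eq:moller}, the statement is
part of M\"oller's theorem on centrally symmetric integrals; see \cite{M79,C97}. It is needed only to
remove the assumption of positivity in Corollary \ref{cor:moller}.

The next example shows how the leading term $m^2/8$ is reached. It is the checkerboard
construction of \cite{MP} (see also \cite{Ha}), written in terms of a Toeplitz matrix that is
perturbed in two corners, as in \cite{X15}.

\begin{exam}\label{ex:corner}
Let $\mu$ be a symmetric probability measure on $\RR$ whose orthonormal polynomials satisfy
$xp_k=a_{k+1}p_{k+1}+a_kp_{k-1}$, with $a_k=\frac12$ for $k>r$, where $r\ge1$. For $n\ge r+2$ put
$L=n+r$. Let $J$ be the symmetric tridiagonal matrix of size $L$ with zero diagonal and off-diagonal
entries $a_{\min\{k,L-k\}}$, $1\le k<L$. It is centrosymmetric, and it is Toeplitz away from its
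corners.

Let $x_1>\cdots>x_L$ be the eigenvalues of $J$, and let $\omega_j$ be the square of the first entry of
the $j$-th unit eigenvector. By centrosymmetry, the last entry of this vector is $(-1)^{j-1}$ times the
first. The first $n-1$ off-diagonal entries of $J$ are $a_1,\ldots,a_{n-1}$. Therefore
\begin{align*}
  \sum_j\omega_jx_j^s&=(J^s)_{1,1}=\int x^s\,d\mu, && 0\le s\le 2n-1,\\
  \sum_j(-1)^{j-1}\omega_jx_j^s&=(J^s)_{1,L}=0, && 0\le s\le L-2.
\end{align*}
A monomial $x^sy^t$ of degree at most $2n-1$ has $\min\{s,t\}\le L-2$. It follows that
$$
  \iint f\,d\mu\,d\mu=\sum_{j,k}\big(1-(-1)^{j+k}\big)\omega_j\omega_kf(x_j,x_k),
  \qquad f\in\Pi_{2n-1}^2 .
$$
This is a positive rule of degree $2n-1$ with $\lfloor (n+r)^2/2\rfloor$ nodes. For $W_{-1/2}$ one has
$r=1$ and $x_j=\cos\frac{(j-1)\pi}{n}$, and the rule attains \eqref{eq:moller} when $n$ is even. \qed
\end{exam}

The Legendre coefficients $a_k=k/\sqrt{4k^2-1}$ tend to $\frac12$ without reaching it, so the example
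does not apply to $W_0$. The next section identifies the obstruction.

\section{Toeplitz and Hankel matrices of a weight function}

Let $T_j$ and $U_j$ be the Chebyshev polynomials of the first and second kind. We define
$$
  \tau_s:=\int_{-1}^1T_s(x)(1-x^2)^a\,dx, \qquad
  G:=\big(\tau_{|j-j'|}\big)_{j,j'\ge1}, \qquad K:=\big(-\tau_{j+j'}\big)_{j,j'\ge1}.
$$
These matrices will act only on real vectors with finitely many nonzero entries. The product formulas
\begin{equation}\label{eq:product}
  2T_jT_{j'}=T_{|j-j'|}+T_{j+j'}, \qquad 2(1-x^2)U_{j-1}U_{j'-1}=T_{|j-j'|}-T_{j+j'}
\end{equation}
show that the Gram matrix of $T_1,T_2,\ldots$ is $\frac12(G-K)$. Thus the Hankel matrix $K$
measures how far this Gram matrix is from the Toeplitz matrix $\frac12G$, and $K=0$ when $a=-\frac12$.

\begin{lem}\label{lem:hankel}
The matrix $G$ is positive definite. If $\cos\pi a\ne0$, then the submatrix of $K$ with indices
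$j,j'>a+\frac12$ is definite and has the sign of $\cos\pi a$. In particular, $K$ is positive definite if
$|a|<\frac12$.
\end{lem}

\begin{proof}
For $b\ne0$ let $g(z)=\sum_jb_jz^j$, and write $\gamma=2a+1>-1$. Then
$$
   b^\tr Gb=\int_0^\pi|g(e^{\ii\theta})|^2\sin^\gamma\theta\,d\theta>0 .
$$
Next, $\tau_s$ is the real part of $\int_0^\pi e^{\ii s\theta}\sin^\gamma\theta\,d\theta$. The integrand
is analytic in the half strip $0<\operatorname{Re}\theta<\pi$, $\operatorname{Im}\theta>0$, where
$\sin\theta$ has positive real part. It is integrable at the two corners, and it decays exponentially if
$s>\gamma$. Moving the path to the two vertical sides, on which $\sin\theta=\pm\ii\sinh t$, gives
$$
  \int_0^\pi e^{\ii s\theta}\sin^\gamma\theta\,d\theta
  =\ii\big(e^{\ii\pi\gamma/2}-(-1)^se^{-\ii\pi\gamma/2}\big)\int_0^\infty e^{-st}\sinh^\gamma t\,dt .
$$
Taking real parts, we obtain
$$
  -\tau_s=\big(1+(-1)^s\big)\cos\pi a\int_0^\infty e^{-st}\sinh^\gamma t\,dt, \qquad s>2a+1 .
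$$
Hence, if $b_j=0$ for $j\le a+\frac12$, then
$$
  b^\tr Kb=\cos\pi a\int_0^\infty\big[g(e^{-t})^2+g(-e^{-t})^2\big]\sinh^\gamma t\,dt ,
$$
and the last integral is positive.
\end{proof}

For $a=0$, the positivity of $K$ is a form of the classical fact that the finite Hilbert transform is a
contraction on $L^2(-1,1)$. To use it, we need a polynomial that detects $K$ and whose degree is
smaller than one would expect. For a real array $c=(c_{jk})_{j,k\ge1}$ with finitely many nonzero
entries, define
$$
  u_c:=\sum_{j,k}c_{jk}U_{j-1}(x)U_{k-1}(y), \qquad v_c:=\sum_{j,k}c_{jk}T_j(x)T_k(y),
$$
and
$$
   q_c:=(1-x^2)(1-y^2)u_c^2-v_c^2 .
$$
For integers $0\le\ell<p$, let
$$
  \Lambda_{p,\ell}:=\{(j,k): j,k\ge1,\ j+k\le p,\ |j-k|\le\ell\}.
$$

\begin{lem}\label{lem:degree}
We have
\begin{equation}\label{eq:q}
  q_c=-\frac12\sum_{j,k}\sum_{j',k'}c_{jk}c_{j'k'}
     \big[T_{j+j'}(x)T_{|k-k'|}(y)+T_{|j-j'|}(x)T_{k+k'}(y)\big].
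\end{equation}
If $c$ is supported in $\Lambda_{p,\ell}$, then $q_c\in\Pi_{p+\ell}^2$.
\end{lem}

\begin{proof}
Expand both squares and apply \eqref{eq:product} in each variable. The terms
$T_{j+j'}(x)T_{k+k'}(y)$ and $T_{|j-j'|}(x)T_{|k-k'|}(y)$ cancel, which leaves \eqref{eq:q}. The second
product in the bracket has degree
\begin{equation}\label{eq:deg}
  |j-j'|+k+k'=\max\big\{(j+k)+(k'-j'),\ (j'+k')+(k-j)\big\},
\end{equation}
which is at most $p+\ell$. The first product is treated in the same way.
\end{proof}

\begin{prop}\label{prop:form}
Assume that $\cos\pi a\ne0$, that $c\ne0$, and that $c_{jk}=0$ whenever $\min\{j,k\}\le a+\frac12$.
Then $\iint q_cW_a\,dx\,dy$ is nonzero and has the sign of $\cos\pi a$. In particular, if $|a|<\frac12$,
it is positive for every $c\ne0$.
\end{prop}

\begin{proof}
Integrating \eqref{eq:q} gives
$$
   \iint q_cW_a\,dx\,dy=\tfrac12\,c^\tr\big(K\otimes G+G\otimes K\big)c .
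$$
The Kronecker product of a definite matrix with a positive definite one is definite of the same sign,
so the statement follows from Lemma \ref{lem:hankel}.
\end{proof}

It remains to choose the index set as large as possible for a given degree.

\begin{lem}\label{lem:count}
For $0\le\ell<p$,
\begin{equation}\label{eq:count}
   |\Lambda_{p,\ell}|=\binom p2-2\Big\lfloor\frac{(p-\ell-1)^2}{4}\Big\rfloor .
\end{equation}
For each $m\ge2$ there are $p$ and $\ell$ with $p+\ell=m$ and $|\Lambda_{p,\ell}|\ge(m^2-3)/6$.
\end{lem}

\begin{proof}
There are $\binom p2$ pairs with $j,k\ge1$ and $j+k\le p$. The number of those with $j-k>\ell$ is
$\sum_{k\ge1}\max\{p-\ell-2k,0\}=\lfloor(p-\ell-1)^2/4\rfloor$, and equally many have $k-j>\ell$. This
proves \eqref{eq:count}. With $\ell=m-p$ we obtain
$$
  |\Lambda_{p,\ell}|\ge\frac{p(p-1)-(2p-m-1)^2}{2}
   =\frac{m^2}{6}-\frac18-\frac32\Big(p-\frac{4m+3}{6}\Big)^2 .
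$$
Let $p$ be an integer nearest to $(4m+3)/6$. Then $0\le\ell<p$, and the right hand side is at least
$m^2/6-1/2$.
\end{proof}

\section{Lower bounds for the Gegenbauer weights}

A cubature rule writes the integral of $q_c$ as a sum of $N$ quadratic forms in $c$. Each of them
contains at most one positive square, whereas the integral is positive definite. This gives the main
result.

\begin{thm}\label{thm:main}
Let $|a|<\frac12$. If a cubature rule of degree $m$ for $W_a$ is positive, or has all its nodes in
$[-1,1]^2$, then
$$
    N\ge\frac{m^2-3}{6}.
$$
\end{thm}

\begin{proof}
We may assume $m\ge2$. Choose $p$ and $\ell$ as in Lemma \ref{lem:count}, and suppose that
$N<|\Lambda_{p,\ell}|$. Then there is an array $c\ne0$, supported in $\Lambda_{p,\ell}$, that satisfies the
$N$ linear equations
$$
   u_c(\xi_\nu)=0 \quad\text{if } \lambda_\nu>0, \qquad\qquad
   v_c(\xi_\nu)=0 \quad\text{if } \lambda_\nu<0 .
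$$
In the first case $q_c(\xi_\nu)=-v_c(\xi_\nu)^2\le0$. In the second case $\xi_\nu$ lies in the square, so
that $q_c(\xi_\nu)\ge0$. Hence $\lambda_\nu q_c(\xi_\nu)\le0$ for all $\nu$. Since $q_c\in\Pi_m^2$ by
Lemma \ref{lem:degree}, the rule gives
$$
   \iint q_cW_a\,dx\,dy=\sum_{\nu=1}^N\lambda_\nu q_c(\xi_\nu)\le0 ,
$$
which contradicts Proposition \ref{prop:form}.
\end{proof}

For rules with nodes in the square, the same argument determines all Gegenbauer weights for which the
classical bounds have the correct leading term.

\begin{thm}\label{thm:dichotomy}
For $a>-1$, let $N_a(m)$ be the least number of nodes of a cubature rule of degree $m$ for $W_a$ with all
nodes in $[-1,1]^2$. As $m\to\infty$, with constants depending on $a$,
\begin{enumerate}[\quad\rm(1)]
\item $N_a(m)=m^2/8+O(m)$ if $a+\frac12$ is an integer;
\item $N_a(m)\ge m^2/6-O(m)$ otherwise.
\end{enumerate}
\end{thm}

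\begin{proof}
If $b=a+\frac12$ is an integer, then $W_a=[(1-x^2)(1-y^2)]^bW_{-1/2}$. Take the rule of Example
\ref{ex:corner} for $W_{-1/2}$, of degree at least $m+4b$, multiply its weights by the values of
$[(1-x^2)(1-y^2)]^b$, and discard the nodes whose weight becomes zero. Together with \eqref{eq:stroud},
this proves (1).

Otherwise $\cos\pi a\ne0$. Removing the pairs with $\min\{j,k\}\le a+\frac12$ from $\Lambda_{p,\ell}$
leaves $m^2/6-O(m)$ pairs. If $\cos\pi a>0$, we apply the proof of Theorem \ref{thm:main} to arrays
supported on these pairs. If $\cos\pi a<0$, we impose instead $v_c(\xi_\nu)=0$ when $\lambda_\nu>0$ and
$u_c(\xi_\nu)=0$ when $\lambda_\nu<0$. Then $\lambda_\nu q_c(\xi_\nu)\ge0$ for all $\nu$, while the
integral is negative by Proposition \ref{prop:form}.
\end{proof}

For odd degrees, Theorem \ref{thm:main} improves on \eqref{eq:moller} from $m=21$ on. To reach the
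smaller degrees, we lower the degree of $q_c$ by adding a multiple of $u_c$. Let $P_j$ denote the
orthogonal polynomial of degree $j$ with respect to $(1-x^2)^a$; it has the parity of $j$.

\begin{lem}\label{lem:zeros}
Let $|a|<\frac12$, and let $u\ne0$ be a linear combination of the products $P_j(x)P_k(y)$ with $j,k\ge2$
and $j+k\le n$. Then the nodes of a positive rule of degree $2n-2$ for $W_a$ are not all zeros of $u$.
\end{lem}

\begin{proof}
Write $u=u_c$. Since $u$ has degree at most $n$, and degree at most $n-2$ in each variable, $c_{jk}\ne0$
implies that $j,k\le n-1$ and $j+k\le n+2$. The coefficient of $U_{n-2}(y)$ in $u$ is a multiple of the
even polynomial $P_2(x)$, so that $c_{2,n-1}=0$. Consequently,
\begin{equation}\label{eq:support}
   k-j\le n-4 \qquad\text{whenever } j\ge2 \text{ and } c_{jk}\ne0 .
\end{equation}

We compute $q_c$ modulo $\Pi_{2n-2}^2$, beginning with the terms $T_{|j-j'|}(x)T_{k+k'}(y)$ in
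\eqref{eq:q}. If $j,j'\ge2$, such a term has degree at most $2n-2$ by \eqref{eq:deg} and
\eqref{eq:support}. The same holds if $j=j'=1$, since $k+k'\le2n-2$. The remaining terms add up to
\begin{equation}\label{eq:rest}
   -\sum_{k'}c_{1k'}\sum_{j\ge2}\sum_kc_{jk}T_{j-1}(x)T_{k+k'}(y).
\end{equation}
For $j\ge2$, the two polynomials
$$
    T_{j-1}(x)T_{k+k'}(y) \qquad\text{and}\qquad \tfrac12U_{j-1}(x)U_{k-1}(y)T_{k'+1}(y)
$$
have the same leading term $2^{j+k+k'-3}x^{j-1}y^{k+k'}$ and the same parity in each variable. Their
degree is at most $2n$, so they differ by an element of $\Pi_{2n-2}^2$. For $j=1$, the second polynomial
itself lies in $\Pi_{2n-2}^2$. Hence \eqref{eq:rest} is congruent to $-\frac12u(x,y)g(y)$, where
$g=\sum_{k}c_{1k}T_{k+1}$.

By symmetry, the terms $T_{j+j'}(x)T_{|k-k'|}(y)$ contribute $-\frac12u(x,y)h(x)$, where
$h=\sum_jc_{j1}T_{j+1}$. We conclude that
$$
    f:=q_c+\tfrac12\,u(x,y)\big(g(y)+h(x)\big)\in\Pi_{2n-2}^2 .
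$$
The expansion of $u$ contains neither $P_0(x)$ nor $P_0(y)$, so $u$ is orthogonal to every polynomial
in $x$ alone or in $y$ alone. Thus $\iint fW_a=\iint q_cW_a>0$ by Proposition \ref{prop:form}. If $u$
vanished at all nodes, then $f(\xi_\nu)=-v_c(\xi_\nu)^2$, and the rule would give $\iint fW_a\le0$.
\end{proof}

\begin{thm}\label{thm:second}
Let $|a|<\frac12$. A positive cubature rule of degree $m$ for $W_a$ satisfies
\begin{align*}
   N&\ge\tfrac12n(n+1)+n-3 && \text{if } m=2n-1,\\
   N&\ge\tfrac12n(n+1)+n-7 && \text{if } m=2n-2 .
\end{align*}
\end{thm}

\begin{proof}
Let $I$ be the space of polynomials in $\Pi_n^2$ that vanish at all nodes. Then
$\dim I\ge\dim\Pi_n^2-N$. The rule shows that each $u\in I$ is orthogonal to $\Pi_{m-n}^2$, so $u$ is a
combination of products $P_j(x)P_k(y)$ with $m-n<j+k\le n$. There are $2n-m$ such values of $j+k$, and
for each of them at most four products have $\min\{j,k\}\le1$. If $\dim I>4(2n-m)$, then $I$ contains a
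nonzero polynomial in which none of these products occurs. This contradicts Lemma \ref{lem:zeros}. Hence
$N\ge\dim\Pi_n^2-4(2n-m)$, which is the assertion.
\end{proof}

\begin{cor}\label{cor:moller}
For the area measure on the square, a cubature rule of odd degree $m$ that attains M\"oller's bound
\eqref{eq:moller} exists if and only if $m\le11$. No rule of even degree $m\ge14$ attains
\eqref{eq:stroud}. The statements of nonexistence hold for every $W_a$ with $|a|<\frac12$.
\end{cor}

\begin{proof}
A rule that attains either bound is positive by Theorem \ref{thm:classical}, so Theorem
\ref{thm:second} applies to it. For $m=2n-1$ this gives $\lfloor n/2\rfloor\ge n-3$, that is, $n\le6$.
For $m=2n-2$ it gives $n\le7$. For the area measure, rules of degrees $1,3,5,7,9,11$ with
$1,4,7,12,17,24$ nodes, respectively, are known (\cite{C03,CH}).
\end{proof}

The first inequality of Theorem \ref{thm:second} is an equality for the known rules of degrees $9$ and
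$11$, so its constant $3$ cannot be lowered.

Theorem \ref{thm:main} extends to higher dimensions if the additional variables are treated as
parameters.

\begin{thm}\label{thm:cube}
Let $d\ge3$ and $|a|<\frac12$. If a cubature rule of degree $m$ for $\prod_{i=1}^d(1-x_i^2)^a$ on
$[-1,1]^d$ is positive, or has all its nodes in the cube, then
$$
   N\ge\Big(\frac{d-1}{2d-1}\Big)^{d-1}\frac{m^d}{d!}-O(m^{d-1}).
$$
\end{thm}

\begin{proof}
Write the variables as $(x,y,z)$ with $z\in\RR^{d-2}$. Let $\ell=\lfloor(d-1)m/(2d-1)\rfloor$ and
$p=m-\ell$. Consider the linear space of arrays $c(z)$, supported in $\Lambda_{p,\ell}$, whose entries
are polynomials with
$$
    \deg c_{jk}\le\min\{p-j-k,\ \ell-|j-k|\}.
$$
By \eqref{eq:q} and \eqref{eq:deg}, $q_{c(z)}(x,y)$ belongs to $\Pi_m^d$. If $c$ is not identically zero,
then integrating first in $(x,y)$ and using Proposition \ref{prop:form} shows that the integral of
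$q_c$ is positive. As in the proof of Theorem \ref{thm:main}, $N$ is at least the dimension of this
space.

By \eqref{eq:count}, $|\Lambda_{p-r,\ell-r}|=(p-\ell)(\ell-r)+\frac12(\ell-r)^2+O(m)$ for $0\le r\le\ell$.
Summing over the monomials $z^\alpha$, we find that the dimension is
$$
  \sum_{\alpha\in\NN_0^{d-2},\ |\alpha|\le\ell}|\Lambda_{p-|\alpha|,\ell-|\alpha|}|
  =(p-\ell)\frac{\ell^{d-1}}{(d-1)!}+\frac{\ell^d}{d!}+O(m^{d-1}).
$$
Since $d(p-\ell)+\ell=m+O(1)$, this equals $m\ell^{d-1}/d!+O(m^{d-1})$.
\end{proof}

The classical bounds in $d$ variables have the leading term $(m/2)^d/d!$. Theorem \ref{thm:cube}
multiplies it by $2\big(1-\frac1{2d-1}\big)^{d-1}$, which equals $32/25$ for $d=3$ and exceeds
$2/\sqrt e$ for every $d$.

We close with a comparison for positive rules on the square. In the table below, the third row is the
larger of the bounds in Theorems \ref{thm:main} and \ref{thm:second}. The last row is the heuristic
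size $\lceil(m+1)^2/6\rceil$ obtained by counting parameters for centrally symmetric rules.
$$
\begin{array}{l|rrrrrrr}
 \text{degree } m & 11&13&15&21&31&55&101\\ \hline
 \text{M\"oller's bound} &24&31&40&71&144&420&1351\\
 \text{new bound} &24&32&41&74&160&504&1700\\
 \text{parameter count} &24&33&43&81&171&523&1734
\end{array}
$$
The computations in \cite{FS,XG} suggest that the constant $1/6$ in Theorem \ref{thm:main} is sharp. We
have not proved this; the product Gauss rules give only the upper bound $m^2/4+O(m)$. Our argument also
does not decide whether \eqref{eq:stroud} is attained in the two remaining even degrees, $10$ and $12$.

\end{document}
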